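\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}}
\def\proof{\noindent {\it{Proof.} \hskip 2pt}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large \bf Stanley's Zrank Problem by Column Subtraction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm} \noindent{\bf Abstract.} We give a short proof of the
theorem of Chen and Yang that the determinant of a restricted Cauchy
matrix with $\omega$ zero entries is nonzero and has sign
$(-1)^{\omega}$. This theorem implies that the zrank of a skew
partition equals its rank. The proof consists of subtracting
adjacent columns and expanding along the last row. It uses no
determinant evaluation, not even that of Cauchy, and it has no
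division into cases. The same induction covers the factorial Cauchy
matrices and the inverse binomial matrices.

\section{Introduction}

The rank of a skew partition $\lambda/\mu$ was defined by Nazarov
and Tarasov \cite{NT}. Stanley \cite{Stanley} found several
equivalent descriptions of it, and asked whether it is also the
zrank, that is, the order of vanishing of the polynomial
$s_{\lambda/\mu}(1^t)$ at $t=0$. Yan, Yang and Zhou \cite{YYZ}
reduced the question to the nonsingularity of restricted Cauchy
matrices, which are Cauchy matrices whose negative entries have been
replaced by zeros.

Chen and Yang \cite{CY} solved the problem by determining the sign
of every restricted Cauchy determinant with real parameters. They
treat reducible matrices by a block decomposition, matrices without
zeros by Cauchy's formula, and the remaining ones through the rank
of the adjoint matrix. The sign is then found by a continuity
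argument. For the factorial Cauchy matrices they repeat these steps,
with double Schur functions in place of Cauchy's formula.

The shortest earlier route that we know comes from the work of
Chepuri and Sherman-Bennett \cite[Proposition 4.4]{CSB} on
Kazhdan-Lusztig immanants. They obtain the same sign rule for a
matrix with enough positive minors whose entries outside a Young
diagram are set to zero, and their argument applies to restricted
Cauchy matrices. It needs the positivity of the minors without
zeros, here again Cauchy's formula, together with a criterion for
vanishing and the Desnanot-Jacobi identity. The signs of the five
smaller minors in that identity are then compared.

In this paper we show that the multilinearity of the determinant is
enough. The idea is to place the restricted Cauchy matrices in a
slightly larger class which is preserved by elimination of the last
row: the parameter of that row simply becomes a new pole. One step
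of elimination writes the determinant, up to an explicit sign, as a
positive combination of smaller determinants of the same class, all
with the same pattern of zeros. This gives the nonsingularity and
the sign at once. The larger class contains the factorial Cauchy
matrices, so they need no separate argument.

The column operation itself is classical. It is the basic step of
Neville elimination \cite{GP}, and of the familiar derivation of the
branching rule for Schur polynomials from the quotient of
alternants. Rational functions similar to ours occur in the theory
of total positivity, with no entries replaced by zeros; see, for
example, Ma\~nas \cite[Lemma 4.5]{Manas}. No result from these
sources is used below.

\section{The restricted Cauchy matrices}

Consider real sequences $A=(a_1>\cdots>a_n)$ and
$B=(b_1<\cdots<b_n)$ with no term in common, such that
$a_i>b_{n+1-i}$ for all $i$. The \emph{restricted Cauchy matrix}
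$\mathbf{C}(A,B)$ is the $n\times n$ matrix whose $(i,j)$-entry is
$1/(a_i-b_j)$ if $a_i>b_j$, and $0$ otherwise. The inequalities
$a_i>b_{n+1-i}$ say that there is no zero on the antidiagonal. We
write $\omega(M)$ for the number of zeros in a matrix $M$.

\begin{theo}[{\cite[Theorem 2.1]{CY}}]\label{mainthm}
If $M=\mathbf{C}(A,B)$ is a restricted Cauchy matrix, then
$(-1)^{\omega(M)}\det(M)>0$.
\end{theo}

We first describe the larger class. Fix real polynomials
$p_1,\ldots,p_{N-1}$ of degree at most one. Call a real sequence
$Z=(z_1\leq\cdots\leq z_N)$ \emph{admissible} if each $p_l$ is
positive on $[z_{l+1},\infty)$. For such a sequence and
$1\leq j\leq N$, put
\begin{equation}\label{def-f}
f_j(y)=\left\{
\begin{array}{ll}
\displaystyle\frac{p_1(y)\cdots p_{j-1}(y)}{(y-z_1)\cdots(y-z_j)},
 & \mbox{ if $y>z_j$},\\[12pt]
0, & \mbox{ if $y\leq z_j$}.
\end{array}\right.
\end{equation}
Then $f_j(y)>0$ for $y>z_j$. If $Z=B$ and $p_l(y)=y-b_l$, then $Z$
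is admissible and the fraction reduces to $1/(y-b_j)$. Hence Theorem
\ref{mainthm} is a special case of the following statement, with
$N=n$ and $j_s=s$.

\begin{theo}\label{general}
Let $Z$ be admissible, let $a_1>\cdots>a_n$, and let
$1\leq j_1<\cdots<j_n\leq N$. If the matrix
$M=\left(f_{j_s}(a_i)\right)_{i,s=1}^n$ has no zero on its
antidiagonal, then $(-1)^{\omega(M)}\det(M)>0$.
\end{theo}

The only computation is in the next lemma. Given $a>z_1$, let $k$ be
the number of terms of $Z$ less than $a$. Insert $a$ into $Z$ and
delete $z_1$, to obtain
$$Z'=(z_2,\ldots,z_k,a,z_{k+1},\ldots,z_N).$$
This sequence is weakly increasing and termwise at least $Z$, so it
is admissible. Let $g_1,\ldots,g_N$ be the functions \eqref{def-f}
for $Z'$, and set $\rho(y)=(y-a)/(y-z_1)$.

\begin{lemm}\label{step}
There are constants $w_l>0$ such that, for all $y>a$,
\begin{align}
\frac{f_l(y)}{f_l(a)}-\frac{f_{l+1}(y)}{f_{l+1}(a)}
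 &=w_l\,\rho(y)\,g_l(y) && (l<k),\label{low}\\
f_l(y)&=\rho(y)\,g_l(y) && (l>k).\label{high}
\end{align}
\end{lemm}

\proof For $l>k$, the sequences $Z$ and $Z'$ have the same $l$-th
term, and $g_l$ arises from $f_l$ by changing the factor $y-z_1$ of
the denominator to $y-a$. This is \eqref{high}.

For $l<k$, write $z=z_{l+1}$ and $p=p_l$. Now the factor $y-z_1$ is
changed to $y-z$. Since $p$ has degree at most one, we have
$(y-z)p(a)-(a-z)p(y)=(y-a)p(z)$. So the left side of \eqref{low} is
$$
\frac{f_l(y)}{f_l(a)}\left(1-\frac{(a-z)\,p(y)}{(y-z)\,p(a)}\right)
=\frac{p(z)}{p(a)f_l(a)}\cdot\frac{y-a}{y-z}\,f_l(y)
=\frac{p(z)}{p(a)f_l(a)}\,\rho(y)\,g_l(y),
$$
and the constant in front is positive. \qed

\medskip

\noindent\textit{Proof of Theorem \ref{general}.} We use induction
on $n$. For $n=1$ the only entry is positive. Let $n>1$. The
$(n,1)$-entry is nonzero, so $a_n>z_1$, and we apply Lemma
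\ref{step} with $a=a_n$. Let $h\geq 1$ be the number of $s$ with
$j_s\leq k$. The first $h$ columns of $M$ are positive, and the last
row ends in $n-h$ zeros.

Divide each of the first $h$ columns by its last entry. Then, for
$s=1,\ldots,h-1$ in turn, subtract column $s+1$ from column $s$. The
last row now has a single nonzero entry, a $1$ in column $h$. By the
lemma, the $(i,s)$-entry for $i<n$ is
$$
\rho(a_i)\sum_{j_s\leq l<j_{s+1}}w_l\,g_l(a_i)\quad\mbox{if $s<h$},
\qquad\quad
\rho(a_i)\,g_{j_s}(a_i)\quad\mbox{if $s>h$}.
$$
Expanding along the last row and using multilinearity, we get
\begin{equation}\label{rec}
\det(M)=(-1)^{n-h}\,c\sum_{L}w_{l_1}\cdots w_{l_{h-1}}\det(M_L),
\end{equation}
where $c=\prod_{s\leq h}f_{j_s}(a)\prod_{i<n}\rho(a_i)>0$. Here $L$
runs over the nonempty set of increasing sequences
$(l_1,\ldots,l_{h-1},j_{h+1},\ldots,j_n)$ with
$j_s\leq l_s<j_{s+1}$, and
$M_L=\left(g_l(a_i)\right)_{i<n,\,l\in L}$.

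The first $h-1$ columns of $M_L$ are positive, since $g_l(y)>0$ for
$l<k$ and $y>a$. The other columns have their zeros prescribed by
\eqref{high}. Thus every $M_L$ has the same pattern of zeros as $M$
with its last row and first column deleted. In particular, $M_L$ has
no zero on its antidiagonal, and $\omega(M_L)=\omega(M)-(n-h)$. By
induction, applied to $Z'$, every term on the right side of
\eqref{rec} has sign $(-1)^{n-h}(-1)^{\omega(M_L)}=(-1)^{\omega(M)}$.
This proves Theorem \ref{general}, and with it Theorem
\ref{mainthm}. \qed

\medskip

For example, take $A=(5,4,2)$ and $B=(0,1,3)$. Then $h=2$,
$Z'=(1,2,3)$, $c=3/20$ and $w_1=1$. The only sequence is $L=(1,3)$,
with $g_1(y)=1/(y-1)$ and $g_3(y)=y/((y-2)(y-3))$, and \eqref{rec}
reads
$$
\det\begin{pmatrix}1/5&1/4&1/2\\ 1/4&1/3&1\\ 1/2&1&0\end{pmatrix}
=-\frac{3}{20}\,\det\begin{pmatrix}1/4&5/6\\ 1/3&2\end{pmatrix}
=-\frac{1}{30}.
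$$

\section{The zrank problem}

For completeness, we deduce the answer to Stanley's question
directly from Theorem \ref{mainthm}. The reduction is due to
Stanley; see the proof of \cite[Theorem 3.2(b)]{Stanley} and the
remark in \cite[Section 4]{YYZ}. Our notation for symmetric
functions is that of \cite{S1}.

Let $\lambda/\mu$ be a skew partition, and put $\alpha_i=\lambda_i-i$
and $\beta_i=\mu_i-i$ for $1\leq i\leq\ell(\lambda)$. Both sequences
are strictly decreasing, and $\alpha_i\geq\beta_i$. The Jacobi-Trudi
identity \cite[Theorem 7.16.1]{S1} is
$$
s_{\lambda/\mu}=\det(J),\qquad
J=\left(h_{\alpha_i-\beta_j}\right)_{i,j=1}^{\ell(\lambda)},
$$
with $h_0=1$ and $h_m=0$ for $m<0$. Among the equivalent
descriptions of ${\rm rank}(\lambda/\mu)$ in
\cite[Proposition 2.2]{Stanley}, we use the following one: it is the
number of rows of $J$ in which $h_0$ does not occur.

Setting $t$ of the variables equal to $1$ and the others equal to
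$0$ turns $s_{\lambda/\mu}$ into a polynomial $s_{\lambda/\mu}(1^t)$
in $t$. The multiplicity of $0$ as a root of this polynomial is
${\rm zrank}(\lambda/\mu)$.

\begin{theo}[{\cite[Theorem 3.2]{CY}}]
Every skew partition $\lambda/\mu$ satisfies
${\rm zrank}(\lambda/\mu)={\rm rank}(\lambda/\mu)$.
\end{theo}

\proof Remove from the sequences $\alpha$ and $\beta$ their common
terms. Arrange what is left of $\alpha$ as $A=(a_1>\cdots>a_r)$, and
what is left of $\beta$ as $B=(b_1<\cdots<b_r)$. Then
$r={\rm rank}(\lambda/\mu)$. Since $\alpha_i\geq\beta_i$, any
interval $[x,\infty)$ contains at least as many terms of $\alpha$ as
of $\beta$, and hence at least as many terms of $A$ as of $B$. The
choice $x=b_{r+1-i}$ gives $a_i\geq b_{r+1-i}$. The inequality is
strict because $A$ and $B$ are disjoint. So $\mathbf{C}(A,B)$ is a
restricted Cauchy matrix.

For $m\geq1$ we have
$$h_m(1^t)=\frac{t(t+1)\cdots(t+m-1)}{m!}=\frac{t}{m}+O(t^2).$$
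In $J(1^t)$, divide the $r$ rows belonging to $A$ by $t$, and then
put $t=0$. Each of the other rows is left with a single nonzero
entry, a $1$ in the column with $\beta_j=\alpha_i$. Expansion along
these rows gives
$$
\left(t^{-r}s_{\lambda/\mu}(1^t)\right)_{t=0}
=\pm\det(\mathbf{C}(A,B)),
$$
where an empty determinant is $1$. The right side is nonzero by
Theorem \ref{mainthm}. \qed

\section{The factorial Cauchy matrices}

Write $(y)_m=y(y-1)\cdots(y-m+1)$. Let $A=(a_1>\cdots>a_n)$ consist
of real numbers and $B=(b_1<\cdots<b_n)$ of positive integers, with
$a_i>b_{n+1-i}-1$ for all $i$. The \emph{factorial Cauchy matrix}
$\mathbf{F}(A,B)$ has $(i,j)$-entry $1/(a_i)_{b_j}$ if $a_i>b_j-1$,
and $0$ otherwise. In \cite{CY} it is also assumed that
$a_i\neq b_j-1$, but we do not need this.

\begin{theo}[{\cite[Theorem 4.3]{CY}}]\label{factorial}
If $M=\mathbf{F}(A,B)$ is a factorial Cauchy matrix, then
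$(-1)^{\omega(M)}\det(M)>0$.
\end{theo}

\proof Take $N=b_n$, $p_l=1$ and $z_l=l-1$. Then $f_j(y)=1/(y)_j$
for $y>j-1$, and Theorem \ref{general} applies with $j_s=b_s$. \qed

\medskip

Suppose that the $a_i$ are also integers. The \emph{inverse binomial
matrix} $\mathbf{R}(A,B)$ has $(i,j)$-entry $\binom{a_i}{b_j}^{-1}$
if $a_i\geq b_j$, and $0$ otherwise.

\begin{coro}[{\cite[Corollary 4.4]{CY}}]
If $M=\mathbf{R}(A,B)$ is an inverse binomial matrix, then
$(-1)^{\omega(M)}\det(M)>0$.
\end{coro}

\proof Multiplying column $j$ of $\mathbf{F}(A,B)$ by $b_j!$ for
every $j$ yields $\mathbf{R}(A,B)$. This changes neither the zeros
nor the sign of the determinant, so the claim follows from Theorem
\ref{factorial}. \qed

\end{document}
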